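\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ZF}{{\sf ZF}}
\newcommand{\GB}{{\sf GB}}
\newcommand{\B}{{\sf B}}
\newcommand{\Wf}{{\rm Wf}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}

\title{Lifting up $\varepsilon_0$:\\ Gentzen's theorems for Zermelo-Fraenkel set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We build a class linear order $E$ from Cantor normal forms of transfinite length. We show that $E$ is related to $\ZF$ as $\varepsilon_0$ is related to Peano arithmetic, once infinite descending sequences are replaced by descending sequences of length $Ord$. The order, whose definition mentions no formulas, determines the provably branchless class trees, the reflection principle and the provably total set functions of $\ZF$.
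\end{abstract}

\section{Introduction}

The statement that $\varepsilon_0$ is the ordinal of Peano arithmetic summarizes several theorems. The provably well-founded recursive trees are those of rank below $\varepsilon_0$, cf.\ Gentzen \cite{Gentzen}. Induction up to $\varepsilon_0$ is equivalent to uniform reflection \cite{KL}. The provably total functions are those defined by descent below $\varepsilon_0$ \cite{Kreisel,FS}. Preservation of well-foundedness under exponentiation is equivalent to arithmetical comprehension \cite{Girard,Hirst}.

In set theory, recursive ordinal analysis has been carried out for Collection without the power set axiom \cite{AraiN}. With power sets there is a relativized analysis of Power Kripke-Platek set theory \cite{Rathjen,CR}, where Collection is restricted to bounded formulas. For full $\ZF+(V=L)$, Arai \cite{Arai} proposed a non-effective analysis. He bounded the provably countable ordinals by collapsing functions $\Psi_{\omega_1,n}$, and he expected a conservation theorem over a weak base theory. The hulls that define $\Psi_{\omega_1,n}$ are closed under $\Sigma_n$-definability in the universe, so the bound is expressed in terms of the formulas being analyzed. This leaves a basic question. Is there an order, defined without reference to formulas, that does for $\ZF$ what $\varepsilon_0$ does for arithmetic?

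We show that there is. The point is to lift the notion of well-foundedness together with the notations. Call a class linear order \emph{$Ord$-founded} if it has no descending sequence of length $Ord$. Throughout, `descending' means strictly descending.

\begin{definition}\label{df:E}{\rm
\begin{enumerate}
\item $N$ is the class of pairs of ordinals $(\theta,\xi)$ with $\xi<\theta$. We write the pair as $\theta-\xi$ and call $\theta$ its \emph{budget}. Put $\theta-\xi<\theta'-\xi'$ iff either $\theta<\theta'$, or $\theta=\theta'$ and $\xi>\xi'$.
\item For a linear order $X$, the class $N^X$ consists of the sequences
\[
a=\langle (x_i,c_i):i<l\rangle,\qquad\mbox{written}\qquad \sum_{i<l}N^{x_i}c_i .
\]
Here $l=\lh(a)$ is an ordinal, the \emph{exponents} $x_i$ descend in $X$, and the \emph{coefficients} $c_i$ are in $N$. Two sequences are compared at their first difference, by exponent and then by coefficient. A proper initial segment is smaller.
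\item $E_0=N$ and $E_{n+1}=N^{E_n}$. The order $E$ is the sum $E_0+E_1+\cdots$.
\end{enumerate}}
\end{definition}

The hereditarily finite elements of $N$ have order type $\omega$, and those of $E$ have order type $\varepsilon_0$. Normal forms of this shape are familiar from Hahn series and surreal numbers.

We count quantifiers as in Takahashi \cite{Takahashi}: a $\Delta_0$-formula may contain quantifiers bounded by $\subseteq$ as well as by $\in$. Over ${\sf ZFC}$, our $\Sigma_n$ is L\'evy's $\Sigma_{n+1}$ for $n\geq1$. The base theory $\B$ is Power Kripke-Platek set theory with Hartogs' axiom, cf.\ Definition \ref{df:B}. The theory $\ZF(U)$ is $\ZF$ with a free predicate $U$, which may occur in all schemata.

A \emph{$\Sigma_1$-tree} $T$ is given by a $\Sigma_1$-formula $\varphi(v)$ in the language $\{\in\}$. It consists of the sequences $u$ of ordinal length such that $\varphi(u\res\xi)$ holds for all $\xi\leq\lh(u)$. A \emph{cofinal branch} is a function on $Ord$ all of whose restrictions to ordinals satisfy $\varphi$.

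\begin{theorem}\label{th:main}
\begin{enumerate}
\item\label{th:main1} For each $n$, $\ZF(U)$ proves that $U$ is not a descending sequence of length $Ord$ in $E_n$.
\item\label{th:main2} Let $T$ be a $\Sigma_1$-tree. Then $\ZF(U)$ proves that $U$ is not a cofinal branch of $T$ iff there are an $n$ and a $\Sigma_1$-definable $f$ such that $\B$ proves
\[
f:T\to E_n\quad\mbox{and}\quad\forall u,v\in T\,[\,u\subsetneq v\to f(v)<f(u)\,].
\]
\item\label{th:main3} If $\ZF$ is consistent, then $\ZF(U)$ does not prove that $U$ is not a descending sequence of length $Ord$ in $E$.
\end{enumerate}
\end{theorem}

Let $\Wf(X)$ be the sentence saying that no descending sequence of length $Ord$ in $X$ is $\Sigma_1$-definable with parameters. Let $R_n$ be the following principle:
\begin{quote}
For every true $\Pi_2$-sentence $\psi$ with parameters and every ordinal $\mu$, there is a $\Sigma_n$-elementary chain $\langle V_{\gamma_i}:i<\mu\rangle$ of models of $\psi$, where the $\gamma_i$ are increasing limit ordinals.
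\end{quote}

\begin{theorem}\label{th:refl}
\begin{enumerate}
\item\label{th:refl1} $\B\vdash\forall n\,[\Wf(E_n)\leftrightarrow R_n]$.
\item\label{th:refl2} $\ZF$ and $\B+\{\Wf(E_n):n<\omega\}$ prove the same $\Pi_3$-sentences.
\item\label{th:refl3} $\B$ proves that $\Wf(E)$ holds iff every $\Pi_3$-sentence provable in $\ZF$ is true.
\end{enumerate}
\end{theorem}

Theorem \ref{th:refl}.\ref{th:refl2} is a conservation theorem of the kind expected in \cite{Arai}. By the deduction theorem, any $\Sigma_3$-sentence can be added to both theories. Examples are the axiom of choice, $V=L$, and the existence of a proper class of measurable cardinals.

We obtain two further results. The provably total $\Sigma_1$-functions of $\ZF$ are exactly those defined by descent in some $E_n$, and this bounds provably countable ordinals without Skolem hulls (Corollary \ref{cor:total}). Over a weak class theory, G\"odel-Bernays set theory is equivalent to the assertion that $X\mapsto N^X$ preserves $Ord$-foundedness (Theorem \ref{th:wop}).

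\medskip\noindent
{\bf Remark}. This is not a recursive ordinal analysis of $\ZF$. As in \cite{Arai}, true cardinals are taken as given, and $E$ is a proper class. What is analyzed is the strength that Replacement adds to the power set operation. Also, $E$ is not a well-order. No well-order could serve in Theorem \ref{th:main}.\ref{th:main2}, since a provably branchless tree may contain infinite chains.
\medskip

The paper is arranged as follows. Section \ref{sect:segments} collects facts on elementary rank segments. Section \ref{sect:assign} assigns notations to ordinals, and shows that the notations descend for as long as no long elementary chain has appeared. Section \ref{sect:wf} proves the converse. The main theorems are deduced in Section \ref{sect:proof}, and Section \ref{sect:wop} treats classes.

Several ideas are borrowed. Comparing trees by order-preserving maps, so that trees without long branches play the role of ordinals, goes back to Kurepa \cite{Kurepa} and to Hyttinen and V\"a\"an\"anen \cite{HV}. Finding models between two points of an interval, instead of eliminating cuts, is the method of \cite{KS,AS}. The assignment in Section \ref{sect:assign} is a transfinite form of the coding of true stages by exponents in Marcone and Montalb\'an \cite{MM}, cf.\ also \cite{Montalban}. Fragments of Collection in the presence of power sets are studied in \cite{Mathias,McKenzie}.

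\section{$\Sigma_n$-elementary rank segments}\label{sect:segments}

\begin{definition}\label{df:B}{\rm
\begin{enumerate}
\item The axioms of $\B$ are Extensionality, Pairing, Union, Infinity, Power set, $\Delta_0$-Separation, $\Delta_0$-Collection, $\in$-induction for all formulas, and Hartogs' axiom: for each $x$ there is a least ordinal $\aleph(x)$ that does not inject into $x$.
\item $\ZF_n$ and $\ZF_n(U)$ are obtained from $\ZF$ and $\ZF(U)$, formulated with Collection, by restricting Collection to $\Sigma_n$-formulas.
\item A set function is \emph{primitive recursive} if it is primitive recursive in the sense of Jensen and Karp \cite{JK} relative to $\omega$, the power set operation and $\aleph$.
\end{enumerate}}
\end{definition}

As in Kripke-Platek set theory, $\B$ proves the $\Sigma_1$-recursion theorem. Hence primitive recursive functions are total and $\Sigma_1$-definable in $\B$. They include $\alpha\mapsto V_\alpha$ and the satisfaction relation of a set structure. For each $m$, the field and the order of $E_m$ are defined by $\Delta_0$-formulas, constructed by recursion on $m$. Sections \ref{sect:segments}--\ref{sect:wf} are carried out in $\B$, and $k,m,n$ are variables of that theory.

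Fix a set $U$, possibly empty. For a limit ordinal $\gamma$ let
\[
M_\gamma=(V_\gamma,\in,U\cap V_\gamma).
\]
A \emph{sentence over $V_\gamma$} is a sentence in $\{\in,U\}$ with parameters in $V_\gamma$. For limit ordinals $\gamma$ and $\beta$ put
\[
\gamma\lhd_k\beta\ :\Leftrightarrow\ \gamma<\beta\ \mbox{ and }\ M_\gamma\prec_{\Sigma_k}M_\beta .
\]
We write $\gamma\unlhd_k\beta$ if $\gamma\lhd_k\beta$ or $\gamma=\beta$. The relation $\lhd_k$ is transitive. Since $V_\gamma$ contains all elements and all subsets of its members, $\lhd_0$ is just $<$.

\begin{proposition}\label{prp:basic}
\begin{enumerate}
\item\label{b1} If $\gamma\unlhd_k\beta$, then each $\Sigma_{k+1}$-sentence true in $M_\gamma$ is true in $M_\beta$.
\item\label{b2} Let $\gamma<\delta\unlhd_k\beta$. If $\gamma\lhd_k\beta$, then $\gamma\lhd_k\delta$. If $\gamma\lhd_{k+1}\beta$, then $\gamma\lhd_{k+1}\delta$.
\item\label{b3} Let $\delta$ be the supremum of a nonempty $\lhd_k$-chain $\langle\gamma_i\rangle_i$ with no last element. Then $\gamma_i\lhd_k\delta$ for all $i$. If also $\gamma_i\lhd_k\beta$ for all $i$, then $\delta\unlhd_k\beta$.
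\item\label{b4} There is a $\Pi_k$-formula $\tau_k$ such that for all limit $\beta$ and all $\delta<\beta$, we have $M_\beta\models\tau_k(\delta)$ iff $\delta\lhd_k\beta$.
\item\label{b5} If $n\geq1$ and $\omega<\gamma\lhd_n\beta$, then $M_\gamma\models\ZF_n(U)$.
\end{enumerate}
\end{proposition}

\bprf
\ref{prp:basic}.\ref{b1} is clear, and so is the first half of \ref{prp:basic}.\ref{b2}. For the second half, note that $\Sigma_{k+1}$-sentences over $V_\gamma$ pass from $M_\gamma$ to $M_\delta$, from $M_\delta$ to $M_\beta$, and from $M_\beta$ back to $M_\gamma$.

\ref{prp:basic}.\ref{b3}. The first assertion is proved by induction on $k$. Let the chain be a $\lhd_{k+1}$-chain, so that $\gamma_i\lhd_k\delta$ for all $i$ by the induction hypothesis. A $\Sigma_{k+1}$-sentence over $V_{\gamma_i}$ that is true in $M_\delta$ has witnesses in some $V_{\gamma_j}$ with $j\geq i$. It is then true in $M_{\gamma_j}$, and hence in $M_{\gamma_i}$. The other direction is \ref{prp:basic}.\ref{b1}. The second assertion follows because every sentence over $V_\delta$ is a sentence over some $V_{\gamma_i}$.

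\ref{prp:basic}.\ref{b4}. Let $\tau_0(\delta)$ say that $\delta$ is a limit ordinal. For limit $\beta>\omega$, the maps sending $\delta<\beta$ to $V_\delta$ and to the satisfaction relation of $(V_\delta,\in,U\cap V_\delta)$ are $\Sigma_1$ over $M_\beta$, uniformly in $\beta$. So truth of $\Delta_0$-sentences is $\Delta_1$ over $M_\beta$, and truth of $\Sigma_k$-sentences is $\Sigma_k$ for $k\geq1$. Let $\tau_k(\delta)$ say that $\delta$ is a limit ordinal and that every true $\Sigma_k$-sentence over $V_\delta$ holds in $M_\delta$.

\ref{prp:basic}.\ref{b5}. Only Collection needs an argument. Suppose $M_\gamma\models\forall x\in a\exists y\,\varphi$, where $\varphi$ is $\Sigma_n$. The $\Sigma_n$-sentence
\[
\exists\delta\,[\,\tau_{n-1}(\delta)\ \land\ \mbox{the parameters are in }V_\delta\ \land\ M_\delta\models\forall x\in a\exists y\,\varphi\,]
\]
is true in $M_\beta$, with witness $\delta=\gamma$. So it is true in $M_\gamma$. For a witness $\delta\lhd_{n-1}\gamma$, the set $V_\delta$ collects the required $y$, by \ref{prp:basic}.\ref{b1}.
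\eprf

\section{Ordinal assignments}\label{sect:assign}

In this section $C$ is a set consisting of $0$ and some limit ordinals, and $C$ contains the supremum of each of its nonempty subsets. By convention $0\lhd_k\beta$ for all $k$ and all nonzero $\beta\in C$. Put
\[
\theta(\gamma)=\aleph({\cal P}(V_{\gamma+\omega})).
\]

\begin{definition}{\rm
Let $X$ be a linear order. A \emph{$k$-assignment} into $X$ is a map $s:C\times\omega\to X$ such that
\begin{eqnarray}
p<q&\Rightarrow&s(\gamma,p)>s(\gamma,q),\label{eq:room}\\
\gamma\lhd_k\beta&\Rightarrow&s(\gamma,p)>s(\beta,q)\ \mbox{ for all }p,q.\label{eq:desc}
\end{eqnarray}}
\end{definition}

The next lemma trades one quantifier for one exponentiation.

\begin{lemma}\label{lem:up}
From a $(k+1)$-assignment $s$ into $X$ one obtains a $k$-assignment $s'$ into $N^X$. Moreover:
\begin{enumerate}
\item\label{up1} $s'(\beta,p)$ is defined for all ordinals $p<\theta(\beta)$, and (\ref{eq:room}) and (\ref{eq:desc}) hold on this larger domain.
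\item\label{up2} $s'(\beta,p)$ is a primitive recursive function of $k$, $\beta$, $p$, $C\cap\beta$, $U\cap V_\beta$ and the values $s(\gamma,m)$ with $\gamma\leq\beta$.
\end{enumerate}
\end{lemma}

\bprf
In this proof $\beta,\beta',\gamma,\delta$ range over $C$. For $\gamma<\delta$, let $F(\gamma,\delta)$ be the set of $\Sigma_{k+1}$-sentences over $V_\gamma$ that are true in $M_\delta$. It is a subset of $V_{\gamma+\omega}$.

Let $\gamma\lhd_k\beta$. By Proposition \ref{prp:basic}.\ref{b2}, the set
\[
D(\gamma,\beta)=\{\delta:\gamma<\delta\unlhd_k\beta\}
\]
is a $\lhd_k$-chain with last element $\beta$. By Proposition \ref{prp:basic}.\ref{b1}, $F(\gamma,\delta)$ is weakly increasing along this chain. Define
\begin{eqnarray*}
\xi(\gamma,\beta)&=&\mbox{the order type of }\{F(\gamma,\delta):\delta\in D(\gamma,\beta)\}\mbox{ under inclusion},\\
g(\gamma,\beta)&=&\mbox{the least }\delta\in D(\gamma,\beta)\mbox{ with }F(\gamma,\delta)=F(\gamma,\beta).
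\end{eqnarray*}
Then $\xi(\gamma,\beta)<\theta(\gamma)$. If $\beta\lhd_k\beta'$, then $D(\gamma,\beta)$ is an initial segment of $D(\gamma,\beta')$. Hence for $\gamma\lhd_k\beta\lhd_k\beta'$ we have
\begin{eqnarray}
F(\gamma,\beta)=F(\gamma,\beta')&\Rightarrow&\xi(\gamma,\beta)=\xi(\gamma,\beta')\ \mbox{ and }\ g(\gamma,\beta)=g(\gamma,\beta'),\label{eq:same}\\
F(\gamma,\beta)\neq F(\gamma,\beta')&\Rightarrow&\xi(\gamma,\beta)<\xi(\gamma,\beta').\label{eq:diff}
\end{eqnarray}

Given $\beta$, define its \emph{ladder} $\langle\gamma_i:i\leq l\rangle$ as follows. Put $\gamma_0=0$, put $\gamma_{i+1}=g(\gamma_i,\beta)$ as long as $\gamma_i<\beta$, and take suprema at limits. Each $\gamma_i$ is in $C$, and $\gamma_i\unlhd_k\beta$ by Proposition \ref{prp:basic}.\ref{b3}. The ladder is strictly increasing, so it ends with $\gamma_l=\beta$.

We claim that
\begin{equation}\label{eq:limit}
\gamma_j\unlhd_{k+1}\beta\quad\mbox{for every limit }j\leq l.
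\end{equation}
Take a $\Sigma_{k+1}$-sentence over $V_{\gamma_j}$ that is true in $M_\beta$. It is a sentence over $V_{\gamma_i}$ for some $i<j$. So it lies in $F(\gamma_i,\beta)=F(\gamma_i,\gamma_{i+1})$. Since $\gamma_{i+1}\lhd_k\gamma_j$, it is true in $M_{\gamma_j}$. The converse is Proposition \ref{prp:basic}.\ref{b1}, and (\ref{eq:limit}) follows.

Write each $i\leq l$ as $j+m$, where $j$ is zero or a limit and $m<\omega$, and put
\[
x_i=s(\gamma_j,m).
\]
If $j<j'\leq l$ are zero or limits, then $\gamma_j\lhd_{k+1}\gamma_{j'}$, by (\ref{eq:limit}) and Proposition \ref{prp:basic}.\ref{b2}, or by the convention on $0$. As $s$ is a $(k+1)$-assignment, the $x_i$ descend. So for $p<\theta(\beta)$ we can define an element of $N^X$ by
\[
s'(\beta,p)=\sum_{i<l}N^{x_i}\bigl(\theta(\gamma_i)-\xi(\gamma_i,\beta)\bigr)\ +\ N^{x_l}\bigl((\theta(\beta)+1)-p\bigr).
\]
The last coefficient gives (\ref{eq:room}).

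To verify (\ref{eq:desc}), let $\beta\lhd_k\beta'$, and let $\langle\gamma'_i:i\leq l'\rangle$ be the ladder of $\beta'$. Let $i\leq l$ be least such that either $i=l$ or $F(\gamma_i,\beta)\neq F(\gamma_i,\beta')$. By (\ref{eq:same}) and induction, $\gamma'_h=\gamma_h$ for all $h\leq i$. In particular $i<l'$, since $\gamma_i\leq\beta<\beta'$. Thus $s'(\beta,p)$ and $s'(\beta',q)$ have the same terms before position $i$, and the same exponent at position $i$. The coefficient of $s'(\beta',q)$ at $i$ is
\[
c'=\theta(\gamma_i)-\xi(\gamma_i,\beta').
\]
If $i<l$, then $c'<\theta(\gamma_i)-\xi(\gamma_i,\beta)$ by (\ref{eq:diff}). If $i=l$, then $c'$ has budget $\theta(\beta)$, so $c'<(\theta(\beta)+1)-p$. In both cases $s'(\beta',q)<s'(\beta,p)$.

Finally, $\xi(\gamma,\beta)$ is the order type of the set of $\delta\in D(\gamma,\beta)$ at which $F(\gamma,\delta)$ takes a new value. So the construction uses only $\theta$, satisfaction in the structures $M_\delta$ with $\delta\leq\beta$, and recursions of length at most $\beta+1$. This gives \ref{lem:up}.\ref{up2}.
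\eprf

\begin{cor}\label{cor:assign}
Suppose that every $\lhd_n$-chain in $C\setminus\{0\}$ has order type less than $\mu$. Then there is a $0$-assignment $s$ into $E_n$. The value $s(\beta,p)$ is a primitive recursive function of $n$, $\mu$, $\beta$, $p$, $C\cap\beta$ and $U\cap V_\beta$. If $n\geq1$, then $s$ extends to all $p<\theta(\beta)$ as in Lemma \ref{lem:up}.\ref{up1}.
\end{cor}

\bprf
Let $o(\gamma)$ be the order type of $\{\delta\in C:\delta\lhd_n\gamma\}$. By Proposition \ref{prp:basic}.\ref{b2} and the assumption, $o(\gamma)<\mu$. Also $\gamma\lhd_n\beta$ implies $o(\gamma)<o(\beta)$. Hence
\[
(\gamma,m)\mapsto(\omega\cdot\mu)-(\omega\cdot o(\gamma)+m)
\]
is an $n$-assignment into $E_0$. Apply Lemma \ref{lem:up} for $k=n-1,\ldots,0$.
\eprf

Because the value at $\beta$ depends only on data up to $\beta$, Lemma \ref{lem:up} and Corollary \ref{cor:assign} also apply to a closed proper class $C$.

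\section{Well-foundedness}\label{sect:wf}

We now go in the other direction. An exponent is extracted from a normal form at the first place where the form leaves $V_\gamma$.

\begin{definition}{\rm
Let $a=\sum_{i<l}N^{x_i}c_i$ and let $\gamma$ be an ordinal. Let $i(a,\gamma)$ be the least $i\leq l$ such that either $i=l$ or $a\res(i+1)\notin V_\gamma$. Put $a[\gamma]=x_{i(a,\gamma)}$ if $i(a,\gamma)<l$. Put $a[\gamma]=\emptyset$ otherwise, and also when $a$ is not a sequence of pairs.}
\end{definition}

The map $(a,\gamma)\mapsto a[\gamma]$ is $\Sigma_1$ over each $M_\lambda$. In the rest of this section $\lambda$ is a limit ordinal, $z\in V_\lambda$ is a parameter, and
\[
C_k=\{\gamma:\gamma\lhd_k\lambda\ \mbox{ and }\ z\in V_\gamma\}.
\]

\begin{lemma}\label{lem:down}
Let $X$ be a linear order that is $\Delta_0$-definable over $M_\lambda$, and let $t:\lambda\to V_\lambda$ be $\Sigma_1$-definable over $M_\lambda$ from $z$. Suppose that $C_{k+1}$ is unbounded in $\lambda$, and that $t\res C_k$ is a descending sequence in $N^X$. Then for $\gamma\in C_{k+1}$ the set $t(\gamma)[\gamma]$ is one of the exponents of $t(\gamma)$, and $\gamma\mapsto t(\gamma)[\gamma]$ is a descending sequence in $X$ on $C_{k+1}$.
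\end{lemma}

\bprf
Let $\gamma\in C_{k+1}$, $a=t(\gamma)$ and $i=i(a,\gamma)$. We first show
\begin{equation}\label{eq:stable}
\beta\in C_k\ \mbox{ and }\ \beta>\gamma\quad\Rightarrow\quad t(\beta)\res i=a\res i .
\end{equation}
Otherwise there is a $j<i$ such that $u=a\res(j+1)$ is not an initial segment of $t(\beta)$. Since $t(\beta)<a$, we get $t(\beta)<u$. By the choice of $i$ we have $u\in V_\gamma$. Therefore
\[
\exists\delta\,[\,\tau_k(\delta)\land z\in V_\delta\land t(\delta)<u\,]
\]
is a $\Sigma_{k+1}$-sentence over $V_\gamma$. It is true in $M_\lambda$, and hence in $M_\gamma$. This yields a $\delta\in C_k$ with $\delta<\gamma$ and $t(\delta)<u\leq t(\gamma)$. That contradicts the descent of $t$ on $C_k$, and (\ref{eq:stable}) is proved.

There is a $\beta\in C_k$ above $\gamma$. As $t(\beta)<a$, (\ref{eq:stable}) shows that $i<\lh(a)$. So $a[\gamma]$ is the exponent $x$ in the term $(x,c)$ of $a$ at position $i$.

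Now let $\beta\in C_{k+1}$ be above $\gamma$, and put $b=t(\beta)$ and $i'=i(b,\beta)$. The previous paragraph applies to $\beta$, so $i'<\lh(b)$. Since $\beta\lhd_1\lambda$, we have $a\in V_\beta$. Hence $i'\geq i$ by (\ref{eq:stable}). Let $(y,d)$ be the term of $b$ at position $i$. From $b<a$ and (\ref{eq:stable}) we see that $y\leq x$, and that $d\leq c$ if $y=x$.

\smallskip\noindent
{\bf Case 1}: $i'>i$. The exponents of $b$ descend, so $b[\beta]<y\leq x$.

\smallskip\noindent
{\bf Case 2}: $i'=i$. Then $b[\beta]=y$ and $b\res(i+1)\notin V_\beta$. Suppose $y=x$. Then both ordinals in the pair $d$ are at most the budget of $c$, which is below $\beta$. Together with $b\res i=a\res i\in V_\beta$, this gives $b\res(i+1)\in V_\beta$, a contradiction. Hence $y<x$.

\smallskip
In both cases $b[\beta]<a[\gamma]$.
\eprf

\begin{cor}\label{cor:bound}
Let $\lambda$ be the supremum of a $\lhd_n$-chain of order type $\theta\cdot\omega$, and suppose $z\in V_\gamma$ for each member $\gamma$ of the chain. Then no descending sequence $t:\lambda\to E_n\cap V_\lambda$ with $t(0)\in V_\theta$ is $\Sigma_1$-definable over $M_\lambda$ from $z$.
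\end{cor}

\bprf
Suppose that $t$ is such a sequence. By Proposition \ref{prp:basic}.\ref{b3} the chain is contained in $C_n$. So $C_k$ is unbounded in $\lambda$ for all $k\leq n$. Put $t_0=t$ and $t_{k+1}(\gamma)=t_k(\gamma)[\gamma]$. Each $t_k$ is $\Sigma_1$-definable over $M_\lambda$ from $z$. By Lemma \ref{lem:down} and induction on $k\leq n$, $t_k\res C_k$ is a descending sequence in $E_{n-k}$.

Let $e_0=t(0)$, and let $e_{k+1}$ be the first exponent of $e_k$. By induction, $e_k$ is defined and $t_k(\gamma)\leq e_k$ for $\gamma\in C_k$. Indeed, for $\gamma\in C_{k+1}$ the sequence $t_k(\gamma)$ is nonempty, so $e_k$ is nonempty, and every exponent of $t_k(\gamma)$ is at most $e_{k+1}$. Since $e_n\in V_\theta$, all values of $t_n$ on $C_n$ have budget less than $\theta$.

We thus have a descending sequence of length $\theta\cdot\omega$ in $N$ with all budgets less than $\theta$. Its terms with a fixed budget $\theta'$ form an interval of order type at most $\theta'<\theta$. So the budgets at positions $\theta\cdot j$, for $j<\omega$, form a descending sequence of ordinals. This is impossible.
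\eprf

\section{Proofs of Theorems \ref{th:main} and \ref{th:refl}}\label{sect:proof}

\subsection{Provably branchless trees}

{\bf Proof} of Theorem \ref{th:main}.\ref{th:main1}.
Argue in $\ZF(U)$, and suppose that $U$ is a descending sequence of length $Ord$ in $E_n$. Pick $\theta$ with $U(0)\in V_\theta$. By the reflection theorem there is a proper class of limit ordinals $\gamma$ with $M_\gamma\prec_{\Sigma_{n+1}}(V,\in,U)$. Let $\lambda$ be the supremum of the first $\theta\cdot\omega$ of them. Then $U\res\lambda$ takes its values in $V_\lambda$, and it contradicts Corollary \ref{cor:bound}.
\eprf

\noindent
{\bf Proof} of Theorem \ref{th:main}.\ref{th:main2}.
If $f$ is as stated and $U$ is a cofinal branch, then $\xi\mapsto f(U\res\xi)$ is a definable descending sequence in $E_n$. Substituting it for $U$ in Theorem \ref{th:main}.\ref{th:main1} gives a contradiction in $\ZF(U)$.

Conversely, assume that $\ZF(U)$ proves that $U$ is not a cofinal branch of $T$. Substituting $\bigcup U$ for $U$, we find an $n\geq1$ such that
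\begin{equation}\label{eq:nobranch}
\ZF_n(U)\vdash\mbox{`$\textstyle\bigcup U$ is not a cofinal branch of $T$'}.
\end{equation}
We argue in $\B$. Let $\varphi$ be the formula defining $T$, and let $u\in T$. Put $\beta_0=\omega+\omega$. If $\beta_j\leq\lh(u)$, let $\beta_{j+1}$ be the least limit $\beta>\beta_j$ such that
\[
u\res\beta_j\in V_\beta\quad\mbox{and}\quad V_\beta\models\forall\xi\leq\beta_j\,\varphi(u\res\xi).
\]
It exists by $\Delta_0$-Collection. Take suprema at limits, and stop at the first index $r=r(u)$ with $\beta_r>\lh(u)$. Put
\[
C_u=\{0\}\cup\{\beta_j:j\leq r\},\qquad U_u=\{u\res\beta_j:j<r\}.
\]
Since $u\res\beta_j\in V_{\beta_{j+1}}\setminus V_{\beta_j}$, we have
\begin{equation}\label{eq:trace}
U_u\cap V_{\beta_i}=\{u\res\beta_j:j<i\}\qquad(i\leq r).
\end{equation}

Form the structures $M_\gamma$ with the predicate $U_u$. We claim that $\beta_i\lhd_n\beta_j$ holds for no $i<j\leq r$. Suppose that it holds. The structure $M_{\beta_j}$ contains the element $u\res\beta_i$ of $U_u$. By $\Sigma_1$-elementarity, for each $\alpha<\beta_i$ the set $U_u\cap V_{\beta_i}$ has an element of length greater than $\alpha$. So $i$ is a limit by (\ref{eq:trace}). Then $M_{\beta_i}$ satisfies that $\bigcup U$, which is $u\res\beta_i$, is a cofinal branch of $T$. But $M_{\beta_i}\models\ZF_n(U)$ by Proposition \ref{prp:basic}.\ref{b5}. This contradicts (\ref{eq:nobranch}), and the claim follows.

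Corollary \ref{cor:assign} with $\mu=2$ now gives a $0$-assignment $s_u$ on $C_u$ into $E_n$. As $\lh(u)<\beta_r<\theta(\beta_r)$, we can put
\[
f(u)=s_u(\beta_r,\lh(u)).
\]
This is a $\Sigma_1$-definition. Let $u\subsetneq v$ be in $T$. Then $C_u$ is an initial segment of $C_v$, and $U_v\cap V_{\beta_{r(u)}}=U_u$. Hence $s_v$ extends $s_u$. If $r(u)=r(v)$, then $f(v)<f(u)$ by (\ref{eq:room}). If $r(u)<r(v)$, then $f(v)<f(u)$ by (\ref{eq:desc}).
\eprf

\noindent
{\bf Proof} of Theorem \ref{th:main}.\ref{th:main3}.
We use Kurepa's diagonal argument. The descending sequences in $E$ form a $\Sigma_1$-tree $T$. Suppose that $\ZF(U)$ proves that $U$ is not a cofinal branch of $T$. Take $f:T\to E_n$ from Theorem \ref{th:main}.\ref{th:main2}, and view $E_n$ as a part of $E$. In $\ZF$ define by recursion
\[
x_\xi=f(\langle x_\eta:\eta<\xi\rangle).
\]
By induction, each $\langle x_\eta:\eta<\xi\rangle$ is in $T$, and $x_\xi<x_\eta$ for $\eta<\xi$. This contradicts Theorem \ref{th:main}.\ref{th:main1}, so $\ZF$ is inconsistent.
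\eprf

The same argument shows that the tree of descending sequences in $E_n$ cannot be mapped into $E_n$. So no single $n$ suffices in Theorem \ref{th:main}.\ref{th:main2}.

\subsection{Reflection}

From here to the end of the section $U$ is empty.

\medskip\noindent
{\bf Proof} of Theorem \ref{th:refl}.\ref{th:refl1}.
Argue in $\B$. Suppose that $R_n$ fails for $\psi$ and $\mu$. Let $C$ consist of $0$ and the limit ordinals $\gamma$ such that $V_\gamma$ contains the parameters of $\psi$ and satisfies $\psi$. This class is $\Delta_1$. It is closed because $\psi$ is $\Pi_2$. It is also unbounded: by $\Delta_0$-Collection, for each $\alpha$ there is a least limit $\alpha'>\alpha$ such that $V_{\alpha'}$ contains witnesses for all instances of $\psi$ from $V_\alpha$, and we can iterate $\alpha\mapsto\alpha'$ along $\omega$ by $\Sigma_1$-recursion.

Let $\langle\beta_\xi:\xi\in Ord\rangle$ enumerate $C$, and take $s$ from Corollary \ref{cor:assign}. Then $\xi\mapsto s(\beta_\xi,0)$ is a $\Sigma_1$-definable descending sequence in $E_n$. So $\Wf(E_n)$ fails.

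Conversely, assume $R_n$, and let $t:Ord\to E_n$ be descending and $\Sigma_1$-definable from $z$. Let $\psi$ be the $\Pi_2$-sentence with parameter $z$ saying that $t$ is defined on every ordinal. Pick $\theta$ with $t(0)\in V_\theta$. Take a chain of length $\theta\cdot\omega$ as in $R_n$, and let $\lambda$ be its supremum. Then $V_\lambda\models\psi$, so the definition of $t$ defines $t\res\lambda$ over $V_\lambda$. This contradicts Corollary \ref{cor:bound}.
\eprf

\noindent
{\bf Proof} of Theorems \ref{th:refl}.\ref{th:refl2} and \ref{th:refl}.\ref{th:refl3}.
For each $n$, $\ZF$ proves $R_n$ by the reflection theorem, and the proofs are primitive recursive in $n$. Hence $\ZF$ contains $\B+\{\Wf(E_n):n<\omega\}$.

Let $\chi\equiv\forall x\,\neg\psi(x)$ with $\psi\in\Pi_2$, and suppose $\ZF_n\vdash\chi$, where $n\geq1$. Argue in $\B+R_n$. If $\psi(x)$ holds, then $R_n$ with $\mu=3$ and Proposition \ref{prp:basic}.\ref{b5} give a $V_\gamma\ni x$ satisfying $\ZF_n$ and $\psi(x)$. This contradicts the soundness of first-order logic. Hence $\chi$ holds, and Theorem \ref{th:refl}.\ref{th:refl2} is proved.

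A descending sequence in $E$ has a tail inside one $E_n$. So $\Wf(E)$ is equivalent in $\B$ to $\forall n\,\Wf(E_n)$, and hence to $\forall n\,R_n$. The previous paragraph is uniform in $n$ and $\chi$. Thus $\forall n\,R_n$ implies that every provable $\Pi_3$-sentence is true. Conversely, $R_n$ is a $\Pi_3$-sentence, and $\B$ proves that $\ZF\vdash R_n$ for every $n$. So the reflection principle implies $\forall n\,R_n$.
\eprf

\subsection{Provably total functions and countable ordinals}

\begin{definition}{\rm (Cf.\ \cite{FS}.)
A set function $F$ is \emph{descent recursive} if there are an $n$ and primitive recursive functions $t,g$ such that $F(x)=g(x,\xi)$, where $\xi$ is the least ordinal for which $\langle t(x,\eta):\eta\leq\xi\rangle$ is not a descending sequence in $E_n$.}
\end{definition}

\begin{cor}\label{cor:total}
Let $S$ be $\ZF$ or $\ZF+(V=L)$.
\begin{enumerate}
\item\label{total1} The provably total $\Sigma_1$-definable set functions of $S$ are exactly the descent recursive functions.
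\item\label{total2} If $S\vdash\exists y\in L_{\omega_1}\varphi(y)$ with $\varphi\in\Sigma_1$, then there is a descent recursive $F$ such that
\[
S\vdash F(0)<\omega_1\land\exists y\in L_{F(0)}\,\varphi(y).
\]
\end{enumerate}
\end{cor}

\bprf
Descent recursive functions are $\Sigma_1$-definable, and they are provably total by Theorem \ref{th:main}.\ref{th:main1}.

Suppose $S\vdash\forall x\exists!y\,\varphi(x,y)$ with $\varphi\in\Sigma_1$. Choose $n\geq1$ so that the proof uses only $\Sigma_n$-Collection. Given $x$, let $\beta_\xi$ enumerate the ordinals above ${\rm rank}(x)+\omega$ that are closed under $\alpha\mapsto\aleph(V_\alpha)$. The enumeration is continuous and primitive recursive. Under $V=L$ we have $V_{\beta_\xi}=L_{\beta_\xi}$.

If there are no $\eta<\zeta\leq\xi$ with $\beta_\eta\lhd_n\beta_\zeta$, put $t(x,\xi)=s(\beta_\xi,0)$. Here $s$ is given by Corollary \ref{cor:assign} for $\mu=2$ and $C=\{0\}\cup\{\beta_\eta:\eta\leq\xi\}$. Otherwise put $t(x,\xi)=t(x,0)$. The function $t$ is primitive recursive, and it descends until such a pair appears. At the first $\xi$ where the descent fails, Proposition \ref{prp:basic}.\ref{b5} yields an $\eta<\xi$ such that $V_{\beta_\eta}$ satisfies all axioms used in the proof. Hence $V_{\beta_\xi}\models\varphi(x,y)$ for a unique $y$. Let $g(x,\xi)$ be this $y$. This proves \ref{cor:total}.\ref{total1}.

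For \ref{cor:total}.\ref{total2}, define $t$ in the same way. Let $g(0,\xi)$ be the least $\alpha$ with $V_{\beta_\xi}\models\exists y\in L_\alpha\,\varphi(y)$. It is countable, since $V_{\beta_\eta}$ computes $\omega_1$ correctly.
\eprf

\noindent
{\bf Remark}. Corollary \ref{cor:total}.\ref{total2} covers every first-order property of $L_{\omega_1}$ or of the reals, since these are $\Sigma_1$ in our sense. The theorem of \cite{Arai} allows an arbitrary $\varphi$, and its bound uses truth in the universe at unbounded complexity. The bound here uses only power sets, Hartogs numbers, primitive recursion and descent in $E_n$.

\section{Replacement as a well-ordering principle}\label{sect:wop}

Let $\B_0$ be the theory of sets and classes consisting of the axioms of $\B$, with class parameters allowed in the schemata, together with class comprehension for $\Delta_1$-formulas. Adding comprehension for all formulas without class quantifiers gives G\"odel-Bernays set theory $\GB$. In this section descending sequences of length $Ord$ are arbitrary classes. The following is the analogue of the theorem of Girard \cite{Girard} and Hirst \cite{Hirst}.

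\begin{theorem}\label{th:wop}
Over $\B_0$, the theory $\GB$ is equivalent to the assertion that $N^X$ is $Ord$-founded whenever the class linear order $X$ is $Ord$-founded.
\end{theorem}

\bprf
Work in $\GB$, and let $t$ be a descending sequence of length $Ord$ in $N^X$. Let $U$ code $t$ and $X$. The limit ordinals $\gamma$ with $M_\gamma\prec_{\Sigma_1}(V,\in,U)$ form a proper class. The proof of Lemma \ref{lem:down}, with $k=0$ and with $(V,\in,U)$ in place of $M_\lambda$, shows that $\gamma\mapsto t(\gamma)[\gamma]$ descends in $X$ on this class.

Conversely, assume the principle and fix a class $U$. It suffices to prove comprehension for formulas that are $\Sigma_1$ in $U$, since this can be iterated. Let $C$ consist of $0$ and all limit ordinals. For $\gamma<\beta$ in $C$, put $\beta\sqsubset\gamma$ if $\gamma\lhd_1\beta$, and put $\gamma\sqsubset\beta$ otherwise. If $\gamma<\delta<\beta$, then $\gamma\lhd_1\delta\lhd_1\beta$ implies $\gamma\lhd_1\beta$. Also $\gamma\lhd_1\beta$ implies $\gamma\lhd_1\delta$, by Proposition \ref{prp:basic}.\ref{b2}. These two facts exclude the two possible cycles of length three. So $\sqsubset$ is a linear order.

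Let $X=C\times\omega$, where $(\gamma,p)<(\beta,q)$ iff either $\gamma\sqsubset\beta$, or $\gamma=\beta$ and $p>q$. This order is $\Delta_1$ in $U$, and the identity is a $1$-assignment into it. By Lemma \ref{lem:up} and $\Delta_1$-comprehension, $N^X$ is not $Ord$-founded. So there is a descending sequence $\langle(\gamma_\xi,p_\xi):\xi\in Ord\rangle$ in $X$.

The pairs are distinct. By Hartogs' axiom, the $\gamma_\xi$ are therefore unbounded on every tail of the sequence. If $\eta<\xi$ and $\gamma_\eta<\gamma_\xi$, then $\gamma_\xi\sqsubset\gamma_\eta$, which means $\gamma_\eta\lhd_1\gamma_\xi$. Hence $M_{\gamma_\eta}\prec_{\Sigma_1}(V,\in,U)$ whenever $\gamma_\eta>0$. So a $\Sigma_1$-formula $\varphi(x)$ holds iff it holds in every $M_{\gamma_\eta}$ that contains $x$ and the parameters. The latter condition is $\Pi_1$, and $\Delta_1$-comprehension gives the class $\{x:\varphi(x)\}$.
\eprf

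\noindent
{\bf Problem}. Find orders that play the role of $E$ for stronger class theories, in particular for $\GB$ with elementary transfinite recursion and for Kelley-Morse set theory.

\end{document}
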